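\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{a4wide}

\title{\sc An elementary proof of the stability criterion for Hamiltonian relative equilibria with non-trivial isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\Ad{\mathop\mathsf{Ad}\nolimits}
\newcommand\Coad{\mathop\mathsf{Coad}\nolimits}
\newcommand\dd{\mathsf{d}}
\newcommand\JJ{\mathbf{J}}
\newcommand\SU{\mathsf{SU}}

\begin{document}

\maketitle

\begin{abstract}
Montaldi and Rodr\'iguez-Olmos \cite{MRO11} proved that a Hamiltonian relative equilibrium with compact momentum isotropy group is stable relative to that group if, for some choice of velocity, the augmented Hamiltonian has definite Hessian on the symplectic slice. We give a short direct proof, for arbitrary isotropy and without assuming coadjoint equivariance. It uses Taylor's formula, the openness of submersions and the connectedness of trajectories. No normal form, cross-section, slice theorem or Morse lemma is needed.
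\end{abstract}

\paragraph{Introduction}
In a Hamiltonian system with symmetry group $G$, a relative equilibrium is a critical point of the augmented Hamiltonian $h_\xi$ for some element $\xi$ of the Lie algebra, called a velocity. The usual test for stability asks that the Hessian of $h_\xi$ be definite on the symplectic slice. Patrick \cite{Pa92} justified this test for locally free actions, where the velocity is unique. At a point with continuous isotropy there are many velocities, and the level set of the momentum may be singular. Lerman and Singer \cite{LS98} and Ortega and Ratiu \cite{OR99} justified the test there for velocities selected by an invariant splitting of the Lie algebra, and Montaldi and Rodr\'iguez-Olmos \cite{MRO11} showed that every velocity may be used. Their result is Theorem~\ref{thm:stability} below.

We know of three proofs of this theorem, and all rely on the Marle--Guillemin--Sternberg normal form. The original one passes to a symplectic cross-section, uses the normal form and the Morse lemma to verify the extremality criterion of Montaldi \cite{Mo97}, and returns to the full phase space by a result of \cite{LS98}. The second \cite[Theorem 3.6]{MRO15} uses the bundle equations, and the third, by Klajbor-Goderich \cite[Theorem 4.8]{KG18}, uses isomorphisms of equivariant vector fields; these two also allow non-compact momentum isotropy. The nearest argument to ours is that of Matsui \cite{Ma01}, which avoids the normal form but asks that $\xi$ be fixed by the isotropy group (as can be arranged by a further averaging step). Following Patrick, he uses the slice theorem to replace $h_\xi$ by an invariant function, adds a large penalty term, and applies the Morse lemma. The resulting function is not conserved, so its variation along trajectories must then be estimated.

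This note gives a proof in which none of these constructions appears. The Lyapounov function is the distance of the energy and momentum from their values at the relative equilibrium. It is conserved, it is invariant under the momentum isotropy group, and it does not involve $\xi$. The Hessian serves only to show that this function has an isolated zero on a disc transverse to the group orbit. Any transverse disc will do, so the isotropy group of the point never enters the proof.

The ingredients are old, and our contribution is only to notice that together they prove the whole theorem. That an equilibrium is stable if it is isolated in a joint level set of first integrals is classical; see \cite[Section 2]{Co11} for a statement, and \cite[Lemma 1.4]{Mo97} and \cite[Section 2]{PRW04} for topological versions. Stage (1) of our proof is the standard limiting-direction argument for second-order sufficient conditions in constrained optimization \cite{FM68}. Stage (2) is Dirichlet's confinement argument, of which an equivariant form is in \cite[Theorem 1]{Ma01}. The observation that the non-invariance of $h_\xi$ is harmless on the momentum level set underlies \cite{MRO11}, and is used at regular momentum values by De Bi\`evre and Rota Nodari \cite{DR16}.

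\paragraph{Setup and background}
Let a Lie group $G$, with Lie algebra $\fg$, act on a connected finite-dimensional symplectic manifold $(P,\omega)$ with momentum map $\JJ:P\to\fg^*$. As in \cite{MRO11}, $G$ acts on $\fg^*$ by Souriau's affine action \cite{So70}, for which $\JJ$ is equivariant:
\[\JJ(g\cdot x)=\Coad_g\JJ(x)+\theta(g).\]
Here $\langle\Coad_g\nu,\xi\rangle=\langle\nu,\Ad_{g^{-1}}\xi\rangle$, and $\theta:G\to\fg^*$ is a cocycle, possibly zero. If $h:P\to\RR$ is smooth and $G$-invariant, then its Hamiltonian flow conserves $h$ and, by Noether's theorem, $\JJ$.

Fix $p\in P$, put $\mu=\JJ(p)$, and let $K=G_\mu$ be the stabilizer of $\mu$ for the affine action, with Lie algebra $\fk$. Subtracting $\mu=\Coad_k\mu+\theta(k)$ from the equivariance relation removes the cocycle:
\begin{equation}\label{eq:equivariance}
\JJ(k\cdot x)-\mu=\Coad_k\bigl(\JJ(x)-\mu\bigr)\qquad(k\in K,\ x\in P).
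\end{equation}
In particular $\JJ$ is constant on the orbit $K\cdot p$, so the tangent space $\fk\cdot p$ to that orbit lies in $\ker\dd\JJ(p)$. The \emph{symplectic slice} is the quotient
\[N=\ker\dd\JJ(p)/\fk\cdot p.\]

For $\xi\in\fg$ write $h_\xi=h-\langle\JJ,\xi\rangle$. The point $p$ is a \emph{relative equilibrium} with \emph{velocity} $\xi$ if $\dd h_\xi(p)=0$. In that case the Hessian $\dd^2h_\xi(p)$ induces a quadratic form $\dd^2h_\xi|_N$ on $N$, as we check in Lemma~\ref{lemma:descends}. We call $p$ \emph{Lyapounov stable relative to $K$} if every $K$-invariant neighbourhood $U$ of $p$ contains a $K$-invariant neighbourhood $V$ of $p$ such that trajectories starting in $V$ remain in $U$ for all time.

\paragraph{Main result}
The hypotheses and conclusion are those of \cite{MRO11}.

\begin{theorem}[Montaldi and Rodr\'iguez-Olmos]\label{thm:stability}
Consider a proper Hamiltonian action of $G$ on $(P,\omega)$, with momentum map $\JJ$, and a smooth $G$-invariant Hamiltonian $h$. Suppose that $p$ is a relative equilibrium whose momentum $\mu=\JJ(p)$ has compact stabilizer $K$ for the action making $\JJ$ equivariant. If $\dd^2h_\xi|_N$ is definite for some velocity $\xi$ of $p$, then $p$ is Lyapounov stable relative to $K$.
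\end{theorem}

\begin{proof}
Choose a norm on $\fg^*$ invariant under $\Coad_k$ for all $k\in K$, for instance by averaging any norm over $K$, and set
\[f(x)=|h(x)-h(p)|+\|\JJ(x)-\mu\|.\]
This function is continuous and conserved, and by \eqref{eq:equivariance} it is $K$-invariant. Use any chart to identify a neighbourhood of $p$ with an open subset of $\RR^m$, with $p=0$. Let $W\subset\RR^m$ be any linear complement to $\fk\cdot p$, and for small $r>0$ consider the open and closed discs
\[B=\{x\in W: |x|<r\},\qquad D=\{x\in W: |x|\le r\}.\]
We show first that $f$ has an isolated zero at the centre of $D$, and then that this confines the trajectories.

\medskip

(1) \emph{If $r$ is small enough, then $f>0$ on $D\setminus\{p\}$.} Otherwise $f$ has zeros $x_n=t_nv_n$, where $0<t_n\to0$ and the $v_n$ are unit vectors in $W$. Passing to a subsequence, we may assume $v_n\to v$. Since $f(x_n)=0$, both $\JJ$ and $h$, and hence also $h_\xi$, take the same value at $x_n$ as at $p$. As $\dd h_\xi(p)=0$, Taylor's formula gives
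\[
\dd\JJ(p)v=\lim_{n\to\infty}\frac{\JJ(x_n)-\JJ(p)}{t_n}=0,
\qquad
\dd^2h_\xi(p)(v,v)=2\lim_{n\to\infty}\frac{h_\xi(x_n)-h_\xi(p)}{t_n^2}=0.
\]
But $v$ is a unit vector in $W$, so $v\notin\fk\cdot p$. It therefore represents a non-zero element of $N$ on which $\dd^2h_\xi|_N$ vanishes, contradicting definiteness.

\medskip

(2) Let $U$ be a $K$-invariant neighbourhood of $p$. Take $r$ so small that stage (1) applies, that $D\subset U$, and that $\fk\cdot x+W=\RR^m$ for all $x\in D$; this last condition is open in $x$ and holds at $p$. The action map $K\times B\to P$ is then a submersion at each point $(e,x)$, and so everywhere by equivariance. Hence $K\cdot B$ is open, while $K\cdot D$ is compact and so closed.

By stage (1) there is a $c>0$ such that $f\ge c$ on the compact set $D\setminus B$, and therefore on $K\cdot(D\setminus B)$. It follows that
\[V:=\{f<c\}\cap K\cdot B=\{f<c\}\cap K\cdot D\]
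is a $K$-invariant neighbourhood of $p$, contained in $U$, which is both open and closed in $\{f<c\}$. Since $f$ is conserved, a trajectory starting in $V$ is a connected subset of $\{f<c\}$, so it stays in $V$. Being confined to the compact set $K\cdot D$, it exists for all time.
\end{proof}

It remains to check that the form in the statement is well defined. This is also done in \cite{MRO11}, by essentially the same computation.

\begin{lemma}\label{lemma:descends}
If $\dd h_\xi(p)=0$, then $\dd^2h_\xi(p)(v,\eta\cdot p)=0$ for all $v\in\ker\dd\JJ(p)$ and $\eta\in\fk$. Consequently, for such $v$, the number $\dd^2h_\xi(p)(v,v)$ depends only on the class of $v$ in $N$.
\end{lemma}

\begin{proof}
Differentiating $h_\xi(\exp(t\eta)\cdot x)$ at $t=0$, using \eqref{eq:equivariance} and the invariance of $h$, gives
\[\dd h_\xi(x)(\eta\cdot x)=\bigl\langle\JJ(x)-\mu,\,[\eta,\xi]\bigr\rangle.\]
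Now differentiate at $x=p$ in the direction $v$. The right side gives $0$, and since $\dd h_\xi(p)=0$ the left side gives $\dd^2h_\xi(p)(v,\eta\cdot p)$. The last assertion follows by bilinearity, as $\fk\cdot p\subset\ker\dd\JJ(p)$.
\end{proof}

\begin{remark}\label{rmk:extensions}
The same proof works under weaker hypotheses.

(a) In place of compactness of $K$, it suffices that $K$ act properly on $P$ and that its coadjoint action preserve a norm on $\fg^*$. Indeed, $K\cdot D$ is then closed by properness. Moreover, the trajectories starting in $D$ exist on a common interval $|t|\le\varepsilon$, and by equivariance so do those starting in $K\cdot D$; hence a trajectory that stays in $V$ exists for all time. Compactness of $K$ was used nowhere else. This covers the case of a non-compact $K$ preserving an inner product on $\fg$, considered in \cite{LS98,MRO15}.

(b) The vector $v$ in stage (1) is constructed without reference to $\xi$, so $\dd^2h_\xi(p)(v,v)=0$ for \emph{every} velocity $\xi$. It is therefore enough to assume that the forms $\dd^2h_\xi|_N$, as $\xi$ ranges over the velocities of $p$, have no common zero in $N\setminus\{0\}$.
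\end{remark}

We end with a non-abelian variant of the example in \cite{MRO11}, which shows that the hypothesis in (b) is strictly weaker than that of the theorem.

\begin{example}
Let $\SU(2)$ act diagonally on $P=\CC^2\oplus\CC^2$. Identifying $\fg$ with the traceless Hermitian matrices $A$, the momentum map is given by $\langle\JJ(z,w),A\rangle=\frac12(z^*Az+w^*Aw)$. Let $h$ be any invariant Hamiltonian whose second-order Taylor polynomial at the origin is $|z|^2-2|w|^2$. At $p=0$ we have $N=P$, every $A$ is a velocity, and the Hessian of $h_A$ is the quadratic form
\[Q_A(z,w)=2|z|^2-4|w|^2-z^*Az-w^*Aw.\]
Since $A$ is traceless, there is a unit vector $u$ with $u^*Au=0$. Then $Q_A(u,0)=2$ and $Q_A(0,u)=-4$, so no $Q_A$ is definite.

Suppose, however, that $Q_A(z,w)=0$ for all $A$. Then $|z|^2=2|w|^2$, and $zz^*+ww^*$ is a scalar matrix. The latter says that the matrix with columns $z,w$ is a multiple of a unitary matrix, so $|z|=|w|$, and hence $z=w=0$. The origin is therefore stable, by Remark~\ref{rmk:extensions}(b). (This conclusion can also be reached through the extremality criterion of \cite{Mo97}.)
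\end{example}

\end{document}
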